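\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}

\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{$SU(2)$ Barbero-like variables on leaves of any causal character derived from Holst action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a spacetime foliated by leaves that may be spacelike, timelike or null, or may change their causal character from point to point. From the Holst action with a cosmological constant we derive one canonical formulation, with the compact gauge group $SU(2)$, that covers all these cases. Its phase space is that of Barbero enlarged by a single scalar field, which is pure gauge. The constraints are explicit, the scalar constraints commute with one another, and the structure functions stay finite at null points. A variant of the construction contains the known $SU(1,1)$ formulation as a special case. We also prove that an additional field is unavoidable. Without one, a local and covariant connection description of timelike leaves cannot have a compact gauge group, and null leaves admit no such description for any Lie group.
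\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity~\cite{Thiemann,AL} starts from a description of general relativity by a real connection and a densitized triad. These variables were found by Barbero~\cite{Barbero}, and they follow from the Holst action in the time gauge~\cite{Holst}. Their gauge group is $SU(2)$, whose compactness is essential for the construction of the kinematical Hilbert space. The time gauge, however, can be imposed only on spacelike leaves, whereas outer boundaries and horizons are timelike, null or of varying type.

For timelike leaves, Liu and Noui~\cite{LiuNoui} obtained a commuting $SU(1,1)$ connection. Montesinos, Romero, Escobedo and Celada~\cite{MREC} then derived a complete $SU(1,1)$ formulation, with all the constraints in Barbero's form (see also Refs.~\cite{AlexKadar,Perlov}). The price is a noncompact group, for which the usual Hilbert space over all graphs is not available~\cite{FreidelLivine,LiuNoui}. One can instead keep the boosts unfixed, as Barros e S\'a did~\cite{Barros}, at the cost of three more canonical pairs. The connections built from his variables exist either for spacelike~\cite{Geiller} or for timelike~\cite{LiuNoui} leaves. The manifestly covariant variables of Refs.~\cite{MREC,MRC} require a unit normal, and the extension of Ref.~\cite{BTT} requires a nondegenerate induced metric. None of these connections is defined at a null point.

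Null leaves have been treated separately. Their first-order canonical analysis was carried out by Alexandrov and Speziale~\cite{AlexSpez} and by Canepa, Cattaneo and Tecchiolli~\cite{CCT}. Recent work on the Holst action on null surfaces uses variables adapted to the light rays~\cite{TheoWie}. For hypersurfaces of arbitrary type, Mars and Senovilla~\cite{MarsSen} developed the geometry and Mars~\cite{Mars} obtained the constraint equations. To our knowledge, no Barbero-like canonical formulation is known for null or mixed leaves.

In this work we remove both the restriction on the causal character and the noncompactness. We replace the time gauge $e^0_a=0$ by the weaker condition $e^0_a=\partial_a\varphi$, where $\varphi$ is a dynamical scalar. This gives an $SU(2)$ canonical action that is equivalent to the Holst action on leaves of every type (Result~\ref{r:action}) and has a regular constraint algebra (Result~\ref{r:algebra}). The gauge can always be reached locally. In a globally hyperbolic spacetime it can be reached globally exactly when some timelike vector field is transverse to the leaves. We then show that the scalar cannot be dispensed with (Result~\ref{r:nogo}).

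Several ingredients come from elsewhere. Making a Lorentzian metric Riemannian by adding $d\varphi^2$ is a device used by M\"uller and S\'anchez~\cite{MS} for isometric embeddings. Our tensor $Y_{ab}$ is the one of Mars, and our operator $\B$ is the one that defines his shell energy-momentum tensor~\cite{Mars}. We subtract the momentum of a reference embedding, in the spirit of Brown and York~\cite{BY}. Commuting constraints linear in the momentum of a time field are familiar from the Gaussian reference fluid of Kucha\v{r} and Torre~\cite{KT}, although here no matter is added. Reductions to $SO(3)$ by a field of observers appear in Ref.~\cite{GielenWise}, and Barbero connections are classified from a different, algebraic, point of view in Ref.~\cite{Orizzonte}.

The paper is arranged as follows. In Sec.~\ref{sec:CA} we introduce the gauge and bring the Lagrangian to a form that is regular at null points. Section~\ref{sec:H} contains the $SU(2)$ variables, the constraints and their algebra. In Sec.~\ref{sec:GF} we fix the scalar and make contact with the known formulations. Section~\ref{sec:NG} shows that an additional field is necessary. Two geometric identities are proved in the Appendix.

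\section{Canonical Analysis}\label{sec:CA}

Let $M=\Sigma\times\mathbb{R}$, with $\Sigma$ an oriented three-manifold with coordinates $x^a$, and let $s$ label the leaves. Internal indices are $I=(0,i)$, with $\eta_{IJ}=\mathrm{diag}(-1,1,1,1)$, $\epsilon_{0123}=1$ and $\star U_{IJ}=\tfrac12\epsilon_{IJKL}U^{KL}$. All fields are smooth. Variations and smearing functions have compact support, and $\simeq$ denotes equality up to total derivatives. In units $16\pi G_{\rm N}=1$, and for real $\gamma\neq0$, the Holst action is
\begin{equation}\label{Holst}
S_{\rm H}=\int_M\Big[\big(\star-\gamma^{-1}\big)(e\wedge e)_{IJ}\wedge F^{IJ}[\omega]-2\Lambda\,e^0\wedge e^1\wedge e^2\wedge e^3\Big].
\end{equation}
For an invertible tetrad, $\omega$ is an auxiliary field. Its equation determines it to be the Levi-Civita connection, and $S_{\rm H}$ then reduces to the Einstein-Hilbert action~\cite{Holst}. This step does not involve the foliation.

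\subsection{The gradient gauge}

We write the tetrad as
\begin{equation}\label{tetrad}
e^0=N\,ds+v_a\theta^a,\qquad e^i=e^i_a\theta^a,\qquad \theta^a:=dx^a+N^a ds,\qquad v_a:=\partial_a\varphi,
\end{equation}
with $N>0$ and $\det(e^i_a)>0$. The metric $h_{ab}:=e^i_ae^i_b$ is Riemannian. It moves all indices $a,b,\dots$, and $h$, $\nabla$, $R_{ab}$ and $R$ denote its determinant, connection and curvatures. The metric induced on the leaves is
\begin{equation}
q_{ab}=h_{ab}-v_av_b,\qquad \det q=\nu h,\qquad \nu:=1-v^av_a .
\end{equation}
A leaf is therefore spacelike, null or timelike where $\nu>0$, $\nu=0$ or $\nu<0$. The tetrad is invertible in all three cases, since $\sqrt{-g}=N\sqrt h$.

No field equation is lost in this gauge, because at fixed $\varphi$ the map $(h_{ab},N,N^a)\mapsto g$ has an invertible differential at each point. Indeed, if $\delta g=0$, restriction to the leaves gives $\delta h_{ab}=0$. What remains of $\delta g$ is twice the symmetric product of $ds$ with $h_{ab}\,\delta N^a\theta^b-(\delta N+v_a\delta N^a)e^0$, so $\delta N^a=0$ and $\delta N=0$. Thus varying $h_{ab}$, $N$ and $N^a$ gives all ten Einstein equations. The equation of $\varphi$ follows from them, since $\varphi$ enters only through $g$.

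A given metric $g$ has a tetrad of the form~\eqref{tetrad} if and only if there is a unit timelike vector field $u$ with
\begin{equation}\label{ucond}
u(s)>0,\qquad g(u,\partial_a)=-\partial_a\varphi .
\end{equation}
In that case $e^0=-g(u,\cdot)$ and $\partial_s=Nu+N^a\partial_a$. So it is necessary that some timelike vector field be transverse to the leaves. We now show that this is also sufficient if $M$ is an open subset of a globally hyperbolic spacetime.

Orient time so that the transverse field is future directed and increases $s$. Every globally hyperbolic spacetime has a smooth function, increasing to the future, whose gradient has squared norm at most $-1$~\cite{MS}. Let $\varphi$ be twice such a function, and set
\[
a:=g^{-1}(ds,ds),\qquad b:=-g^{-1}(ds,d\varphi),\qquad d:=-1-g^{-1}(d\varphi,d\varphi)>0,\qquad \Delta:=b^2+ad .
\]
Where $a>0$ we have $\Delta>b^2$. Where $a\le0$, the covector $ds$ is causal and positive on future timelike vectors, so $b>0$. The reverse Schwarz inequality $b^2\ge-a(d+1)$ then gives $\Delta>0$. Hence $c:=d/(b+\sqrt\Delta)$ is smooth everywhere. The vector $u$ defined by $g(u,\cdot)=-d\varphi+c\,ds$ has $g(u,u)=-1$ and $u(s)=\sqrt\Delta$, so it satisfies Eq.~\eqref{ucond}.

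A transverse timelike field exists if the leaves are everywhere timelike, and also if they are nowhere timelike. For an arbitrary foliation of an arbitrary spacetime, all these hypotheses hold in a neighborhood of each point.

\subsection{A Lagrangian regular at null points}

For symmetric tensors we write $X\cdot Y:=X^{ab}Y_{ab}$, $\tr X:=h^{ab}X_{ab}$ and $\hat X^{ab}:=X^{ab}-h^{ab}\tr X$. We also set $H_{ab}:=\nabla_a\nabla_b\varphi$ and define the symmetric linear operator
\begin{equation}\label{Bdef}
(\B X)^{ab}:=\nu\hat X^{ab}+2v^{(a}X^{b)c}v_c-h^{ab}X_{cd}v^cv^d-v^av^b\tr X .
\end{equation}
It is polynomial in $v_a$, and direct contraction gives
\begin{equation}\label{Bprop}
(\B X)^{ab}v_b=\hat X^{ab}v_b,\qquad X\cdot\B X=\nu\,X\cdot\hat X+2v_a\hat X^{ab}X_{bc}v^c .
\end{equation}
Where $\nu\ne0$, let $q^{ab}$, $\mathring\nabla$ and $\mathring R$ be the inverse, the connection and the scalar curvature of $q_{ab}$. Then
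\begin{equation}\label{qform}
q^{ab}=h^{ab}+\frac{v^av^b}{\nu},\qquad
\mathring\nabla_a\xi_b=\nabla_a\xi_b+\frac{v^c\xi_c}{\nu}H_{ab},\qquad
(\B X)^{ab}=\nu\,(q^{ac}q^{bd}-q^{ab}q^{cd})X_{cd}.
\end{equation}
In particular, $\mathring\nabla_av_b=H_{ab}/\nu$.

The metric $q_{ab}$ is also the one induced on the graph $t=\varphi(x)$ in the auxiliary spacetime $-dt^2+h_{ab}dx^adx^b$. The ADM momentum of this graph is $\Pi_0:=\sqrt h\,\B H/\nu$. In the Appendix we prove that, for $\nu\neq0$ and any symmetric $Y_{ab}$,
\begin{gather}
\sqrt h\Big[\mathring R+\Big(Y+\frac H\nu\Big)\cdot\B\Big(Y+\frac H\nu\Big)\Big]
=\sqrt h\,\big(R+Y\cdot\B Y\big)+2\,\Pi_0\cdot Y+2\,\partial_a(\Pi_0^{ab}v_b),\label{id1}\\
\int_\Sigma\Pi_0\cdot\delta q=\int_\Sigma\sqrt h\,\hat H\cdot\delta h+\delta W,\qquad W:=\int_\Sigma\sqrt h\,v^a\partial_a\ln|\nu| .\label{id2}
\end{gather}
These two identities will put all the singular terms of the ADM Lagrangian into total derivatives.

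Let $\partial_\perp:=\partial_s-\mathcal L_{\vec N}$, where $\mathcal L_{\vec N}$ is the Lie derivative along $N^a$, and define
\begin{equation}\label{Ymu}
\mu:=\partial_\perp\varphi-N,\qquad
2NY_{ab}:=\partial_\perp h_{ab}-2v_{(a}\partial_{b)}\mu=\partial_\perp q_{ab}+2v_{(a}\partial_{b)}N .
\end{equation}
Geometrically, $Y$ is the restriction of $\tfrac12\mathcal L_ug$ to the leaves, that is, $Y_{ab}=\omega^{0i}_{(a}e^i_{b)}$ for the Levi-Civita connection.

Suppose for the moment that $\nu>0$. Completing the square in $g$ shows that the ADM lapse is $N/\sqrt\nu$ and the ADM shift is $N^a-Nq^{ab}v_b$. The extrinsic curvature is therefore
\[
\frac{\sqrt\nu}{2N}\Big[\partial_\perp q_{ab}+2\mathring\nabla_{(a}\big(Nv_{b)}\big)\Big]=\sqrt\nu\Big(Y_{ab}+\frac{H_{ab}}\nu\Big).
\]
By Eq.~\eqref{qform}, the ADM Lagrangian is then $N$ times the left-hand side of Eq.~\eqref{id1}, minus $2\Lambda N\sqrt h$. The last two terms of Eq.~\eqref{id1} contribute
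\[
2N\,\Pi_0\cdot Y+2N\,\partial_a(\Pi_0^{ab}v_b)\simeq\Pi_0^{ab}\big(2NY_{ab}-2v_a\partial_bN\big)=\Pi_0\cdot\partial_\perp q\simeq\sqrt h\,\hat H\cdot\partial_\perp h ,
\]
where the last step uses Eq.~\eqref{id2} and the invariance of $W$ under diffeomorphisms of $\Sigma$. Hence the Einstein-Hilbert Lagrangian is equivalent to
\begin{equation}\label{L}
L=N\sqrt h\,\big(R-2\Lambda+Y\cdot\B Y\big)+\sqrt h\,\hat H\cdot\partial_\perp h .
\end{equation}

The assumption $\nu>0$ can now be dropped. Both $g$ and its inverse
\[
g^{-1}=-u\otimes u+h^{ab}(\partial_a-v_au)\otimes(\partial_b-v_bu),\qquad u=N^{-1}(\partial_s-N^a\partial_a),
\]
are polynomial in $v_a$. So the Euler-Lagrange expressions of the Einstein-Hilbert Lagrangian, like those of $L$, are polynomials in the derivatives of $\varphi$ at a point. The two sets of polynomials agree on the open set $\nu>0$, and therefore they agree identically. The Lagrangian~\eqref{L} thus describes general relativity for every value of $\nu$.

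\section{Hamiltonian formulation}\label{sec:H}

\subsection{$SU(2)$ variables and constraints}

The Legendre transformation of $L$ is singular at $\nu=0$, so we avoid it. We treat $Y_{ab}$ and $\mu$ as independent fields and impose Eq.~\eqref{Ymu} with multipliers $P^{ab}$ and $p$:
\begin{equation}\label{Lprime}
L':=L+P^{ab}\big(\partial_\perp h_{ab}-2v_a\partial_b\mu-2NY_{ab}\big)+p\,\big(\partial_\perp\varphi-N-\mu\big).
\end{equation}
Varying $P^{ab}$ and $p$ fixes $Y_{ab}$ and $\mu$. Varying $Y_{ab}$ and $\mu$ gives
\begin{equation}\label{Pp}
P=\sqrt h\,\B Y,\qquad p=2\,\partial_a(P^{ab}v_b).
\end{equation}
No inversion of $\B$ is needed. The four fields are thus auxiliary for every $\nu$, and the stationary points of $L$ and $L'$ are in one-to-one correspondence. The coefficient of $\partial_\perp h_{ab}$ in $L'$ is $\pi^{ab}:=P^{ab}+\sqrt h\,\hat H^{ab}$.

Since $h_{ab}$ is Riemannian, Barbero's transformation~\cite{Barbero} applies to the pair $(h,\pi)$, whatever the signature of $q_{ab}$. Let $\Gamma^i_a$ be the spin connection of $e^i_a$, and set
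\begin{equation}\label{AE}
E^a_i:=\sqrt h\,e^a_i,\qquad A^i_a:=\Gamma^i_a+\gamma K^i_a,\qquad k_{ab}:=K^i_{(a}e^i_{b)},\qquad \pi:=\sqrt h\,\hat k .
\end{equation}
Any nonzero constant could be used here. We take it to be the Immirzi parameter, as the time gauge does. Define the action
\begin{equation}\label{action}
S=\int ds\int_\Sigma\Big[\frac2\gamma E^a_i\,\partial_sA^i_a+p\,\partial_s\varphi-\lambda^i\cG_i-N^a\cD_a-\mu\,\cC-N\cH\Big],
\end{equation}
where $F^i_{ab}$ is the curvature of $A^i_a$ and
\begin{subequations}\label{constraints}
\begin{align}
\cG_i&:=\frac2\gamma\big(\partial_aE^a_i+\epsilon_{ijk}A^j_aE^a_k\big),\\
\cD_a&:=\frac2\gamma E^b_iF^i_{ab}-A^i_a\cG_i+p\,\partial_a\varphi,\\
\cC&:=p-2\,\partial_a\big(P^{ab}\partial_b\varphi\big),\\
\cH&:=p+2P\cdot Y-\sqrt h\,\big(Y\cdot\B Y+R-2\Lambda\big),\qquad P=\sqrt h\,(\hat k-\hat H).\label{Hcon}
\end{align}
\end{subequations}
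The canonical pairs are $(A^i_a,E^a_i)$ and $(\varphi,p)$. The tensor $Y_{ab}$ is varied too, but it appears without derivatives.

We compare $S$ with $L'$. The term $N^a\cD_a$ turns $\partial_s$ into $\partial_\perp$. Next, $E^a_i\delta\Gamma^i_a$ is a total divergence~\cite{Thiemann}, so $(2/\gamma)E^a_i\partial_\perp A^i_a\simeq-2K^i_a\partial_\perp E^a_i$. For any variation,
\begin{equation}\label{KdE}
-2K^i_a\,\delta E^a_i=\pi\cdot\delta h-2\sqrt h\,K^j_{[a}e^j_{b]}\,e^b_i\,\delta e^a_i .
\end{equation}
The last term is linear in $\cG_i=2\epsilon_{ijk}K^j_aE^a_k$ and can be absorbed in a shift $\lambda^i\to\lambda'^i$. The integrand of Eq.~\eqref{action} is then $L'-\lambda'^i\cG_i$, up to total derivatives. The fields $\lambda'^i$ and $K^j_{[a}e^j_{b]}$ appear only in $\lambda'^i\cG_i$, and their equations set both to zero. Together with Sec.~\ref{sec:CA}, this proves the following.

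\begin{result}\label{r:action}
Let $N>0$ and $\det E>0$, with no condition on the causal character of the leaves. The stationary points of the $SU(2)$ action~\eqref{action} are in one-to-one correspondence with the fields $(e^i_a,\varphi,N,N^a)$ for which the tetrad~\eqref{tetrad}, with its Levi-Civita connection, is a stationary point of the Holst action.
\end{result}

On a solution, Eqs.~\eqref{Bdef} and~\eqref{Pp} express $A^i_a$ through the Holst fields:
\begin{equation}
A^i_a=\Gamma^i_a+\gamma e^{b}_i\Big[H_{ab}+\nu Y_{ab}+2v_{(a}Y_{b)c}v^c-v_av_b\tr Y-\tfrac12h_{ab}\hat Y^{cd}v_cv_d\Big],\qquad Y_{ab}=\omega^{0j}_{(a}e^j_{b)} .
\end{equation}
This is smooth at null points, and it is the Ashtekar-Barbero connection when $v_a=0$.

The equation of $Y_{ab}$ is
\begin{equation}
\Psi:=P-\sqrt h\,\B Y=0 .
\end{equation}
Where $\nu\ne0$ it can be solved for $Y_{ab}$, and the scalar constraint becomes
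\begin{equation}\label{Hred}
\cH=p+\frac{1}{\nu\sqrt h}\Big(q_{ac}q_{bd}-\frac12q_{ab}q_{cd}\Big)P^{ab}P^{cd}-\sqrt h\,(R-2\Lambda).
\end{equation}
To see what happens at $\nu=0$, take an $h$-orthonormal frame with its third vector along $v^a$, and let $A,B,C=1,2$. Then
\[
(\B Y)^{AB}=\nu Y_{AB}-\delta_{AB}(\nu Y_{CC}+Y_{33}),\qquad(\B Y)^{A3}=Y_{A3},\qquad(\B Y)^{33}=-Y_{CC}.
\]
Four components of $Y_{ab}$ can therefore still be eliminated. The trace-free part of $Y_{AB}$ turns into a multiplier, which sets the trace-free part of $P^{AB}$ to zero. This matches the two extra constraints found on null boundaries in Ref.~\cite{CCT}.

As an example, take de Sitter space, $g=-dt^2+e^{2t}\delta_{ab}dx^adx^b$ with $\Lambda=3$, and the leaves $t=\varphi=s+f(x)$. Here $f$ is arbitrary, so the leaves can be of any type. We have $N=1$, $N^a=0$ and $Y_{ab}=h_{ab}=e^{2\varphi}\delta_{ab}$. Equation~\eqref{Pp} gives $p=-4\sqrt h\tr H$, while $Y\cdot\B Y=-6+2v^av_a$ and $R=-4\tr H+2v^av_a$. Hence $\cH=0$ for every $f$, as it should be.

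\subsection{Constraint algebra}

The constraints $\cG_i$ and $\cD_a$ generate $SU(2)$ transformations and diffeomorphisms of $\Sigma$, so their brackets are the usual ones when $Y_{ab}$ is transformed as a tensor. We compute the other brackets at fixed $Y_{ab}$ and modulo $\cG_i$. By Eq.~\eqref{KdE} we may then use $(h,\pi)$ and $(\varphi,p)$ as canonical pairs. We write $\cH[N]:=\int_\Sigma N\cH$, and similarly for $\cC$.

\emph{Two scalar constraints.} The constraint $\cH$ is linear in the momenta, with no derivatives on them. Hence
\[
\{\cH[N],\cH[N']\}=\int_\Sigma N\,\delta_{N'}\cH-(N\leftrightarrow N'),
\]
where $\delta_{N'}h=2N'Y$ and $\delta_{N'}\varphi=N'$, with $\pi$, $p$ and $Y$ fixed. Terms with no derivative of $N'$ cancel in the antisymmetrization. We drop them and write $\doteq$. The remaining terms come from $-\sqrt h\,(R+2\hat Y\cdot H+Y\cdot\B Y)$. Using Eq.~\eqref{Bprop} for the last one, we find
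\begin{align*}
\delta_{N'}R&\doteq2\hat Y^{ab}\nabla_a\nabla_bN'+4(\nabla_a\hat Y^{ab})\nabla_bN',\\
2\,\delta_{N'}(\hat Y\cdot H)&\doteq2\hat Y^{ab}\nabla_a\nabla_bN'-4\hat Y^{ab}Y_{bc}v^c\nabla_aN'+2(Y\cdot\hat Y)\,v^a\nabla_aN',\\
\delta_{N'}(Y\cdot\B Y)&\doteq4\hat Y^{ab}Y_{bc}v^c\nabla_aN'-2(Y\cdot\hat Y)\,v^a\nabla_aN' .
\end{align*}
The sum is $4\nabla_a(\hat Y^{ab}\nabla_bN')$. It contributes $4\int\sqrt h\,\hat Y^{ab}\nabla_aN\nabla_bN'$, which is symmetric in $N$ and $N'$. The bracket therefore vanishes.

\emph{Brackets with $\cC$.} First let $\nu\neq0$, and define $\Pi:=P+\Pi_0$. Since $\delta h_{ab}=\delta q_{ab}+2v_{(a}\partial_{b)}\delta\varphi$, Eq.~\eqref{id2} gives
\begin{equation}\label{Darboux}
\int_\Sigma\big(\pi\cdot\delta h+p\,\delta\varphi\big)=\int_\Sigma\big(\Pi\cdot\delta q+\cC\,\delta\varphi\big)-\delta W .
\end{equation}
Thus $(q,\Pi)$ and $(\varphi,\cC)$ are canonical pairs. In particular the constraints $\cC$ commute, and $\cC[\varepsilon]$ generates $\delta\varphi=\varepsilon$ at fixed $q$, $\Pi$ and $\cC$. Set
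\begin{gather*}
Z:=\nu\sqrt h\,\Big(Y+\frac H\nu\Big),\qquad \cV_a:=-2q_{ab}\mathring\nabla_c\Pi^{bc},\\
\cS:=2\,\Pi\cdot Z-(q^{ac}q^{bd}-q^{ab}q^{cd})Z_{ab}Z_{cd}-\det q\,(\mathring R-2\Lambda).
\end{gather*}
Note that $\partial\cS/\partial Z=2\Psi$ and that $-q^{ab}v_a\cV_b=2\partial_a(\Pi^{ab}v_b)-2\,\Pi\cdot H/\nu$. Then
\begin{equation}\label{ADM}
\cD_a=\cV_a+v_a\,\cC,\qquad \cH=\cC+\frac{\cS}{\nu\sqrt h}-q^{ab}v_a\cV_b .
\end{equation}
The first relation holds because both sides generate diffeomorphisms. The second is Eq.~\eqref{id1}.

Let $\alpha:=v^a\partial_a\varepsilon$. Under the flow of $\cC[\varepsilon]$ we have $\delta\sqrt h=\alpha\sqrt h$ and $\delta(\nu h)=0$. Together with Eq.~\eqref{qform} this gives
\[
\delta(\nu\sqrt h)=-\alpha\,\nu\sqrt h,\qquad
\delta(q^{ab}v_a)=\nabla^b\varepsilon+\alpha\,q^{ab}v_a,\qquad
\delta Z_{ab}=\nu\sqrt h\,(\nabla_a\nabla_b\varepsilon-\alpha Y_{ab}).
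\]
Substituting in Eq.~\eqref{ADM} yields $\delta\cH=\alpha(\cH-\cC)-\cV_a\nabla^a\varepsilon+2\Psi^{ab}(\nabla_a\nabla_b\varepsilon-\alpha Y_{ab})$, and the first two terms equal $(v_a\cH-\cD_a)\nabla^a\varepsilon$. In the variables $(h,\pi,\varphi,p)$, this identity and the commutativity of $\cC$ are polynomial in the derivatives of $\varphi$. They therefore hold at $\nu=0$ as well.

\begin{result}\label{r:algebra}
On leaves of any causal character, at fixed $Y_{ab}$ and modulo the Gauss constraint,
\begin{subequations}\label{algebra}
\begin{align}
\{\cH[N],\cH[N']\}&=0,\qquad\{\cC[\varepsilon],\cC[\varepsilon']\}=0,\\
\{\cH[N],\cC[\varepsilon]\}&=\int_\Sigma N\Big[h^{ab}\partial_a\varepsilon\,(v_b\cH-\cD_b)+2\Psi^{ab}\big(\nabla_a\nabla_b\varepsilon-Y_{ab}\,v^c\partial_c\varepsilon\big)\Big].
\end{align}
\end{subequations}
\end{result}

The structure functions involve the Riemannian metric $h^{ab}$, whereas Dirac's algebra involves $q^{ab}$, which diverges at null points. On leaves without null points we can eliminate $Y_{ab}$. This sets $\Psi=0$ and does not otherwise change the brackets, because $\cH$ is stationary in $Y_{ab}$. There are then ten canonical pairs and eight first-class constraints, which leave two degrees of freedom per point.

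\section{Gauge Fixings}\label{sec:GF}

\emph{Spacelike leaves.} For $\varphi=0$ we have $\cC=p$ and $P=\pi$. The constraints~\eqref{constraints}, with $\cH$ in the form~\eqref{Hred}, are then those of Barbero.

\emph{Timelike leaves.} Choose a function $t$ on $\Sigma$ and set $\varphi=t$. This can be done in the action, since the equation of $\varphi$ is redundant. The fields $p$ and $\mu$ are then auxiliary, with $p=2\partial_a(P^{ab}\partial_bt)$. In the open region $h^{ab}\partial_at\,\partial_bt>1$ the leaves are timelike, and $Y_{ab}$ can be eliminated. We are left with the $SU(2)$ pair $(A,E)$ alone, subject to the seven first-class constraints $\cG_i$, $\cD_a$ and~\eqref{Hred}. Locally, every timelike foliation is described in this way, because on a timelike leaf $v_a\ne0$ and $\varphi$ can serve as a coordinate.

By Eqs.~\eqref{Darboux} and~\eqref{ADM}, the reduction of this theory by the Gauss constraint has the canonical pair $(q,\Pi)$ and the constraints $\cV_a$ and
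\[
\cS=\Big(q_{ac}q_{bd}-\frac12q_{ab}q_{cd}\Big)\Pi^{ab}\Pi^{cd}-\det q\,(\mathring R-2\Lambda).
\]
For $\det q<0$ this is the ADM system of a timelike foliation, which is also the Gauss reduction of the $SU(1,1)$ formulation of Ref.~\cite{MREC}. On the region where $q_{ab}+\partial_at\,\partial_bt$ is positive definite, the compact and the noncompact formulations are therefore canonically equivalent after this reduction.

\emph{The $SU(1,1)$ version.} Divided by $\sqrt h$, the Euler-Lagrange expressions compared in Sec.~\ref{sec:CA} are rational functions of the fields and their derivatives. Their equality therefore persists for Lorentzian $h_{ab}$ and under the substitution $(\varphi,N,\mu,Y)\to(i\varphi,iN,i\mu,-iY)$, $L\to L/i$, whose outcome is real. It describes the metrics
\[
g=(N\,ds+v_a\theta^a)^2+h_{ab}\theta^a\theta^b,\qquad q_{ab}=h_{ab}+v_av_b,\qquad\nu=1+v^av_a,
\]
whose leaves are timelike, null or spacelike for $\nu>0$, $\nu=0$ or $\nu<0$. Repeating the steps from Eq.~\eqref{Lprime} to Eq.~\eqref{KdE} gives the action~\eqref{action} with gauge group $SU(1,1)$, with $P=\sqrt{|h|}\,(\hat k-\hat H)$ and
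\begin{equation}
\cC=p+2\,\partial_a(P^{ab}v_b),\qquad\cH=p+2P\cdot Y+\sqrt{|h|}\,\big(Y\cdot\B Y-R+2\Lambda\big).
\end{equation}
Here $\B$ is given by Eq.~\eqref{Bdef} with $v_av_b\to-v_av_b$. Setting $\varphi=0$ is the space gauge, and gives the formulation of Ref.~\cite{MREC}. That formulation is thus a gauge-fixed sector of one that also covers null, spacelike and mixed leaves.

\section{Necessity of an additional field}\label{sec:NG}

The formulations above use either the dynamical scalar $\varphi$ or the background function $t$. We now show that they cannot be replaced by one that uses no such field.

By \emph{leaf data} we mean the germ, at a point $x$ of a leaf, of the pair $(e^I,\omega^{IJ})$ pulled back from a vacuum solution. The symplectic potential of Eq.~\eqref{Holst} is $\int_\Sigma(\star-\gamma^{-1})(e\wedge e)_{IJ}\wedge\delta\omega^{IJ}$. Two leaf data define the same point of phase space if they differ by a local Lorentz transformation and a shift $\omega\to\omega+w$ with
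\begin{equation}\label{kernel}
\big(\star w-\gamma^{-1}w\big)_{IJ}\wedge e^J=0,
\end{equation}
since such shifts are degenerate directions of the presymplectic form (see, e.g., Ref.~\cite{CCT}).

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. A \emph{connection description} of a class of leaf data assigns to each of them the germ of a principal $G$-bundle $\cP$ with a connection $A$ and a $\mathfrak g^*$-valued vector density $E$. We require that:
\begin{itemize}
\item[(i)] $E$ be nondegenerate, meaning that at each $z\in\cP$ the linear map $E_z$ from $\mathfrak g$ to vector densities is onto;
\item[(ii)] data defining the same point of phase space receive isomorphic triples $(\cP,A,E)$;
\item[(iii)] the assignment commute with diffeomorphisms of $\Sigma$, up to isomorphism.
\end{itemize}
The time gauge and the space gauge give such descriptions of spacelike and of timelike data. We assume nothing about Poisson brackets or about the number of derivatives involved. The only consequence of (ii) and (iii) that we use is this: a diffeomorphism germ $\phi$ that fixes $x$ and preserves the point of phase space lifts to an automorphism $\Phi$ of $(\cP,A,E)$.

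\emph{Timelike leaves.} Take a totally geodesic timelike leaf in the maximally symmetric vacuum. Each $J$ in the identity component of $SO(1,2)$ is the differential at $x$ of a symmetry of its data. Fix $z$ over $x$ and write $\Phi(z)=z\,k$ with $k\in G$. Since $\det J=1$,
\[
J\circ E_z=E_z\circ\mathrm{Ad}_k .
\]
Suppose that $G$ is compact, and choose an invariant inner product on $\mathfrak g$. Then $E_zE_z^T$ is positive definite and invariant under every $J$, which is impossible for a boost. If instead $\dim G=3$, then $E_z$ is invertible, so $\mathrm{ad}(\mathfrak g)$ contains a copy of $\mathfrak{so}(1,2)$. This forces $\mathfrak g\cong\mathfrak{su}(1,1)$.

\emph{Null leaves.} Let spacetime be the product of a Lorentzian surface and a Riemannian surface $\sigma$, each with Ricci tensor equal to $\Lambda$ times its metric. This is a vacuum solution. Take as the leaf the product of $\sigma$ with a null geodesic that has affine parameter $r$. For $\Lambda=0$ it is a null hyperplane in Minkowski space. In a frame that is parallel along the geodesic, the data are
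\[
e^I=\ell^I\,dr+m^I_A\,e^A,\qquad\omega^{IJ}=m^I_Am^J_B\,\varpi^{AB}.
\]
Here $e^A$ and $\varpi^{AB}$ are a dyad and its spin connection on $\sigma$, the constant internal vector $\ell^I$ is null, and the constant vectors $m^I_A$ are orthonormal and orthogonal to $\ell^I$.

For a function $f$ on $\sigma$, let $\phi_f$ be the supertranslation $r\mapsto r+f$. Write $f_A$ and $f_{AB}$ for the gradient and the Hessian of $f$ in the dyad. The map $\phi_f$ preserves $\omega$ and sends $e^I$ to $e^I+\ell^Idf$. This equals $(\exp\beta)^I{}_Je^J$ for the null rotation $\beta^{IJ}=2f_A\,\ell^{[I}m^{J]}_A$. Undoing the null rotation restores $e^I$. Because null rotations commute, it changes $\omega$ by exactly
\[
w^{IJ}=(d\beta+[\omega,\beta])^{IJ}=2\,\ell^{[I}m_A^{J]}\,f_{AB}\,e^B .
\]
(This behavior is well known for isolated horizons~\cite{ABL}.) Since $\ell_Ie^I=0$ and $f_{AB}$ is symmetric, $w_{IJ}\wedge e^J=0$. The dual $\star w$ has the same form as $w$, with $f_{AB}$ replaced by $\pm\epsilon_{AC}f_{CB}$. This matrix is symmetric when $f$ is harmonic, and Eq.~\eqref{kernel} then holds. So $\phi_f$ preserves the point of phase space for every harmonic $f$. In particular it does so for
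\begin{equation}\label{harm}
f=\mathrm{Re}\sum_{j=1}^nc_j\zeta^j,\qquad(c_1,\dots,c_n)\in\mathbb C^n,
\end{equation}
where $\zeta$ is an isothermal complex coordinate on $\sigma$ centered at $x$.

A triple $(\cP,A,E)$ cannot have so many symmetries. The argument follows the usual one for structures of finite type~\cite{Kobayashi}. Fix any Euclidean product on $\mathfrak g$. By (i), the equation $\det(h_z)\,h_z^{-1}=E_zE_z^T$ defines a Euclidean metric $h_z$ on the tangent space of $\Sigma$ below each $z\in\cP$. Let $\mathrm{pr}:\cP\to\Sigma$ be the projection. Then
\[
h_z(\mathrm{pr}_*\xi,\mathrm{pr}_*\xi)+|A(\xi)|^2
\]
is a Riemannian metric on the total space $\cP$, and every automorphism $\Phi$ is an isometry of it. Choose $z$ over $x$ and a local section $\varsigma$ with $\varsigma(x)=z$. Isometries commute with the exponential map, so near $x$
\[
\phi=\mathrm{pr}\circ\exp_{z'}\circ\,T\circ\exp_z^{-1}\circ\,\varsigma,\qquad z':=\Phi(z),\quad T:=d\Phi_z .
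\]
The pairs $(z',T)$, with $z'$ over $x$ and $T:T_z\cP\to T_{z'}\cP$ linear, form a manifold of dimension $D=\dim G+(3+\dim G)^2$. The Taylor coefficients at $x$ of the right-hand side are smooth functions on this manifold. The constants $c_1,\dots,c_n$ in Eq.~\eqref{harm} are linear functions of the Taylor coefficients of $\phi_f$. If every $\phi_f$ lifted, we would obtain a smooth map from a $D$-dimensional manifold onto $\mathbb C^n$. For $2n>D$ this contradicts Sard's theorem.

\begin{result}\label{r:nogo}
Let $\Lambda$ be arbitrary and $\gamma\neq0$ real.
\begin{itemize}
\item[(a)] Any connection description of the timelike leaf data has a noncompact group $G$. If $\dim G=3$, its Lie algebra is $\mathfrak{su}(1,1)$.
\item[(b)] There is no connection description of the null leaf data for any finite-dimensional Lie group $G$.
\end{itemize}
\end{result}

Part (b) excludes $ISO(2)$, which the pattern of little groups might suggest, as well as the full Lorentz group. It also shows that the connections of Refs.~\cite{Barbero,Geiller,LiuNoui,MREC} have no local covariant replacement valid on all null leaves. In this sense the one additional field in Result~\ref{r:action} is the minimum.

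\section{Conclusions}

We have obtained from the Holst action a real $SU(2)$ connection formulation of general relativity that does not depend on the causal character of the leaves. The induced metric is written as a Riemannian metric minus the square of a gradient, and the momentum of the associated graph is subtracted from the ADM momentum. All the singular behavior at null points then lies in the generating functional $W$ and in two components of the auxiliary tensor $Y_{ab}$. The group $SU(1,1)$ is forced on timelike leaves only if one insists on a local, covariant description with a three-dimensional group and no additional field. Under the same insistence on no additional field, null leaves have no connection variables at all.

The results have definite limits. We have ignored boundary terms and have not studied well-posedness. Globally, the gauge requires a transverse timelike field, which excludes, for instance, a smooth sphere bounding a ball in Minkowski space. On null leaves the action is equivalent to the Holst action, but we do not claim that the constraints are all first class there. Second-class constraints are known to appear~\cite{AlexSpez,CCT}, and we have not computed their Dirac bracket. Finally, Result~\ref{r:nogo} concerns descriptions that include the symmetric leaves used in its proof, such as the timelike and null planes of Minkowski space. It does not rule out a construction restricted to generic data.

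Since the phase space is that of an $SU(2)$ gauge field and a scalar, the standard kinematical representation of loop quantum gravity~\cite{Thiemann,AL} is available for it on leaves of any type. The physical metric is $q_{ab}$ rather than $h_{ab}$, so the usual area and volume operators do not commute with $\cC$, and we draw no conclusion about their spectra. The quantization of the algebra~\eqref{algebra} remains open.

\appendix*

\section{Identities for the graph of $\varphi$}

We assume $\nu\ne0$ and use the relations $\partial_a\nu=-2H_{ab}v^b$ and $\nabla_a\hat H^{ab}=R^{bc}v_c$. By Eq.~\eqref{Bprop},
\begin{equation}\label{Pi0v}
\Pi_0^{ab}v_b=\frac{\sqrt h}{\nu}\,\hat H^{ab}v_b .
\end{equation}

\emph{Proof of Eq.~\eqref{id1}.} For $\nu>0$, the graph $t=\varphi$ in $-dt^2+h_{ab}dx^adx^b$ has unit normal $(\partial_t+v^a\partial_a)/\sqrt\nu$ and extrinsic curvature $H_{ab}/\sqrt\nu$. Its contracted Gauss equation is
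\begin{equation}\label{Gausseq}
\mathring R=R+\frac2\nu R_{ab}v^av^b+\frac1{\nu^2}H\cdot\B H .
\end{equation}
Both sides are rational in the derivatives of $\varphi$, so this also holds for $\nu<0$. Taking the divergence of Eq.~\eqref{Pi0v} and using Eq.~\eqref{Bprop}, we get
\begin{equation}\label{Codazzi}
\frac{\partial_a(\Pi_0^{ab}v_b)}{\sqrt h}=\frac{R_{ab}v^av^b+H\cdot\hat H}{\nu}+\frac{2v_a\hat H^{ab}H_{bc}v^c}{\nu^2}=\frac{R_{ab}v^av^b}{\nu}+\frac{H\cdot\B H}{\nu^2}.
\end{equation}
Expanding the left-hand side of Eq.~\eqref{id1} and inserting Eqs.~\eqref{Gausseq} and~\eqref{Codazzi} gives its right-hand side.

\emph{Proof of Eq.~\eqref{id2}.} First vary $h_{ab}$ at fixed $\varphi$, so that $\delta q=\delta h$ and $\delta\nu=v^av^b\delta h_{ab}$. One integration by parts gives
\begin{align*}
\delta W&=\int_\Sigma\frac{\sqrt h}{\nu}\Big[\Big(\tfrac12h^{ab}v^c-h^{ca}v^b\Big)\partial_c\nu-v^av^b\tr H\Big]\delta h_{ab}\\
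&=\int_\Sigma\frac{\sqrt h}{\nu}\Big[2v^{(a}H^{b)c}v_c-h^{ab}H_{cd}v^cv^d-v^av^b\tr H\Big]\delta h_{ab}
=\int_\Sigma\big(\Pi_0-\sqrt h\,\hat H\big)\cdot\delta h ,
\end{align*}
where the last step is the definition~\eqref{Bdef}. Next vary $\varphi$ by $\varepsilon$ at fixed $h_{ab}$, so that $\delta q_{ab}=-2v_{(a}\partial_{b)}\varepsilon$ and $\delta\nu=-2v^a\partial_a\varepsilon$. Then
\[
\delta W=\int_\Sigma\frac{\sqrt h}{\nu}\big(\nabla^a\varepsilon\,\partial_a\nu-\delta\nu\tr H\big)=-2\int_\Sigma\frac{\sqrt h}{\nu}\,\hat H^{ab}v_b\,\partial_a\varepsilon=\int_\Sigma\Pi_0\cdot\delta q,
\]
by Eq.~\eqref{Pi0v}. The sum of the two variations is Eq.~\eqref{id2}.

\end{document}
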